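\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\seqn}[1]{\langle#1\colon\ n\in\N\rangle}

\begin{document}

\title[Finitely supported measures on $K\times L$]{On weak* null sequences of finitely supported measures on products $K\times L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the orthogonality of signs and the Cauchy--Schwarz inequality, we give a proof, a few lines long, of the theorem of K\k{a}kol, Sobota, and Zdomskyy that the product of two infinite compact spaces $K$ and $L$ carries a weak* null sequence of finitely supported signed measures of norm $1$. The argument needs no tail estimates, binomial coefficients, or \v{C}ech--Stone compactifications. We also recall how the same measures define a projection of $C(K\times L)$ onto a copy of $c_0$.
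\end{abstract}

\maketitle

\section{Introduction}

All compact spaces in this note are Hausdorff. We write $C(X)$ for the space of continuous real functions on a compact space $X$ and $c_0$ for the space of real null sequences. Both carry the supremum norm $\|\cdot\|$.

Copies of $c_0$ are present in every infinite-dimensional space $C(X)$, but it may happen, as in $C(\beta\N)$, that none of them is the range of a bounded projection. Cembranos \cite{Cem84} and Freniche \cite{Fre84} showed that products behave differently.

\begin{theorem}[Cembranos--Freniche]\label{theorem:cemfre}
If $K$ and $L$ are infinite compact spaces, then some complemented subspace of $C(K\times L)$ is isomorphic to $c_0$.
\end{theorem}

Their arguments rest on the Josefson--Nissenzweig theorem, which provides a weak* null sequence of norm-one functionals on any infinite-dimensional Banach space. K\k{a}kol, Sobota, and Zdomskyy \cite[Theorem 1.2]{KSZ24} proved that on $C(K\times L)$ such functionals can be taken to be finite combinations of point evaluations. Our purpose is to give a short proof of their result.

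\begin{theorem}[K\k{a}kol--Sobota--Zdomskyy]\label{theorem:main}
Let $K$ and $L$ be infinite compact spaces. There are finitely supported signed measures $\mu_n$ $(n\in\N)$ on $K\times L$ such that $\|\mu_n\|=1$ for all $n$ and $\mu_n(f)\to0$ for all $f\in C(K\times L)$.
\end{theorem}

We know of two earlier proofs. They use the same measures, whose weights come from the $2^n$ sign patterns of length $n$, and both begin by estimating these measures on rectangles. In \cite{KSZ24} (see also \cite{KMSZ22}) this is done on $\beta\N\times\beta\N$, by means of a tail bound for the binomial distribution, a case distinction on the size of the rectangle, and a division of the patterns into balanced and unbalanced ones. The measures are then transported to $K\times L$. K\k{a}kol and \'{S}liwa \cite[Theorem 1]{KS25}, whose work is the closest to ours, replace probability by counting. They find the exact maximum over all rectangles through binomial identities, estimate it by Wallis's formula, and obtain weak* convergence through the \v{C}ech--Stone compactifications of two countable subspaces. From the estimate on rectangles they also derive that
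\[|\mu_n(g\otimes h)|\le\frac{C}{\sqrt n}\,\|g\|\,\|h\|\]
with $C=8/\sqrt\pi$, where $(g\otimes h)(x,y)=g(x)h(y)$.

We keep the measures of \cite{KSZ24}, placed at arbitrary points as in \cite{KS25}, but we never evaluate them on sets. Expanding one square gives the above inequality directly, with $C=1$, and Theorem \ref{theorem:main} follows at once because the functions $g\otimes h$ span a dense subspace. The computation itself is classical: it is the easy half of Khintchine's inequality for $p=1$, and it is also the usual proof of Lindsey's lemma on Hadamard matrices. The density of the span is standard too, and it is used in \cite{KS25} for another purpose. Our contribution is the observation that these two facts make up the entire proof. The exact values on rectangles found in \cite{KS25} are not recovered in this way, but the theorem does not need them.

Let $C_p(X)$ and $(c_0)_p$ stand for $C(X)$ and $c_0$ with the topology of pointwise convergence. In \cite{KSZ24}, Theorem \ref{theorem:main} is combined with a characterization due to Banakh, K\k{a}kol, and \'{S}liwa \cite{BKS19} to obtain the following.

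\begin{corollary}\label{cor:main}
If $K$ and $L$ are infinite compact spaces, then some complemented subspace of $C_p(K\times L)$ is isomorphic to $(c_0)_p$.
\end{corollary}

\noindent For completeness, we deduce both this corollary and Theorem \ref{theorem:cemfre} from an explicit projection in Proposition \ref{prop:projection}.

\section{Proof of Theorem \ref{theorem:main}}

We first fix the notation. Put $\N=\{1,2,\ldots\}$. A \textit{finitely supported signed measure} on a compact space $X$ is a finite sum $\mu=\sum_j\alpha_j\delta_{z_j}$, where the $\alpha_j$ are real and the points $z_j\in X$ are distinct. Its norm is $\|\mu\|=\sum_j|\alpha_j|$, and it acts on $f\in C(X)$ by $\mu(f)=\sum_j\alpha_jf(z_j)$. In particular, $|\mu(f)|\le\|\mu\|\,\|f\|$.

\medskip

Let $K$ and $L$ be infinite compact spaces, and fix distinct points $y_1,y_2,\ldots\in L$. For each $n\in\N$ put $\Omega_n=\{-1,1\}^n$, choose any distinct points $x_s\in K$ $(s\in\Omega_n)$, and define
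\[\mu_n=\frac{1}{n2^n}\sum_{s\in\Omega_n}\sum_{i=1}^n s_i\,\delta_{(x_s,y_i)}.\]
This measure has $n2^n$ atoms, each of weight $\pm1/(n2^n)$, so $\|\mu_n\|=1$.

\begin{proposition}\label{prop:estimate}
For all $g\in C(K)$, $h\in C(L)$, and $n\in\N$ we have $|\mu_n(g\otimes h)|\le\|g\|\,\|h\|/\sqrt n$.
\end{proposition}
\begin{proof}
If $i\neq j$, then $\sum_{s\in\Omega_n}s_is_j=0$, since flipping the $i$-th coordinate permutes $\Omega_n$ and changes the sign of $s_is_j$. Hence the mixed terms cancel when the square below is expanded, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mean}
\frac1{2^n}\sum_{s\in\Omega_n}\Big|\sum_{i=1}^n s_ih(y_i)\Big|
\le\bigg(\frac1{2^n}\sum_{s\in\Omega_n}\Big(\sum_{i=1}^n s_ih(y_i)\Big)^2\bigg)^{1/2}
=\Big(\sum_{i=1}^n h(y_i)^2\Big)^{1/2}\le\sqrt n\,\|h\|.
\end{equation}
Therefore
\[|\mu_n(g\otimes h)|=\frac1{n2^n}\Big|\sum_{s\in\Omega_n}g(x_s)\sum_{i=1}^n s_ih(y_i)\Big|\le\frac{\|g\|}{n}\cdot\sqrt n\,\|h\|.\qedhere\]
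\end{proof}

\begin{remark}
The proof used only that the $2^n\times n$ sign matrix $(s_i)$ has orthogonal columns. One may take instead $n$ columns of the Sylvester--Hadamard matrix of order $m$, where $m$ is the least power of $2$ with $m\ge n$, and normalize by $nm$. The same estimate then holds for measures with fewer than $2n^2$ atoms.
\end{remark}

The theorem now follows by approximation.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The linear span $\mathcal A$ of the functions $g\otimes h$ is a subalgebra of $C(K\times L)$ which contains the constants and separates points, so it is dense by the Stone--Weierstrass theorem. Let $f\in C(K\times L)$ and $\eps>0$, and take $p\in\mathcal A$ with $\|f-p\|<\eps$. Since $\|\mu_n\|=1$, we have $|\mu_n(f)|\le\eps+|\mu_n(p)|$, and $\mu_n(p)\to0$ by Proposition \ref{prop:estimate}. As $\eps$ was arbitrary, $\mu_n(f)\to0$.
\end{proof}

\begin{remark}
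Even the Stone--Weierstrass theorem can be avoided, by the finite-net argument familiar from uniform laws of large numbers. Fix $f\in C(K\times L)$ and $\eps>0$. As $L$ is compact, every $x\in K$ has a neighborhood on which $\|f(x',\cdot)-f(x,\cdot)\|<\eps$. As $K$ is compact, there are thus finitely many sections $h_1,\ldots,h_m\in C(L)$ of $f$ such that every section $f(x,\cdot)$ is within $\eps$ of one of them. For each $s\in\Omega_n$ we get
\[\Big|\sum_{i=1}^n s_if(x_s,y_i)\Big|\le n\eps+\sum_{k=1}^m\Big|\sum_{i=1}^n s_ih_k(y_i)\Big|.\]
Averaging over $s$ and applying \eqref{eq:mean} yields $|\mu_n(f)|\le\eps+m\|f\|/\sqrt n$, where $m$ does not depend on $n$.
\end{remark}

It remains to derive Theorem \ref{theorem:cemfre} and Corollary \ref{cor:main}. We use the standard construction with disjointly supported functions, as in \cite[Section 3]{KS25}.

\begin{proposition}\label{prop:projection}
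Let $K$ and $L$ be infinite compact spaces. There are a linear isometric embedding $T\colon c_0\to C(K\times L)$ and a norm-one operator $S\colon C(K\times L)\to c_0$, both continuous also for the pointwise topologies, such that $ST$ is the identity. Consequently, for either pair of topologies, $T$ is an isomorphism onto its range and $TS$ is a continuous projection onto that range.
\end{proposition}
\begin{proof}
Like every infinite Hausdorff space, $K$ contains infinitely many pairwise disjoint non-empty open sets. Choose such sets $U_s$, indexed by $s\in\bigcup_n\Omega_n$, and define the measures $\mu_n$ using points $x_s\in U_s$. For $s\in\Omega_n$, Urysohn's lemma gives a continuous $u_s\colon K\to[0,1]$ which equals $1$ at $x_s$ and vanishes outside $U_s$, and Tietze's theorem gives a continuous $v_s\colon L\to[-1,1]$ with $v_s(y_i)=s_i$ for $i\le n$. Put
\[\varphi_n=\sum_{s\in\Omega_n}u_s\otimes v_s.\]
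Then $\|\varphi_n\|=1$, and at each point at most one of the functions $\varphi_n$ is non-zero. Moreover, for $s\in\Omega_k$ and $i\le k$ the value $\varphi_n(x_s,y_i)$ is $s_i$ if $k=n$ and $0$ otherwise. Hence $\mu_n(\varphi_n)=1$ and $\mu_k(\varphi_n)=0$ for $k\neq n$.

Set $Ta=\sum_na_n\varphi_n$ for $a\in c_0$, and $Sf=\seqn{\mu_n(f)}$ for $f\in C(K\times L)$. The series converges uniformly and $\|Ta\|=\|a\|$. By the proof of Theorem \ref{theorem:main}, $S$ takes values in $c_0$, and clearly $\|S\|=1$ and $STa=a$. Finally, each value of $Ta$ depends on at most one coordinate of $a$, and each coordinate of $Sf$ depends on finitely many values of $f$. So both operators are continuous for the pointwise topologies.
\end{proof}

\end{document}
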